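\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\st}{{\rm st}}
\newcommand{\en}{{\rm en}}
\newcommand{\gy}{{\mathfrak y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\varp}{{\varepsilon}}
\newcommand{\mn}{{\medskip\noindent}}

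\begin{document}

\title{Admissible ordinals without minimal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03D60; Secondary 03E04, 03E45}
\keywords{admissible ordinal, minimal degree, generic set, singular
cardinal, rank of a function}

\begin{abstract}
We show that the theorems of Spector and Sacks on minimal Turing degrees
do not lift to all admissible ordinals. There is an admissible $\alpha$,
even a countable one, with no minimal $\alpha$-degree below $0'$. If
$V=L$ and $\alpha$ is the limit of the first $\omega$ stable ordinals
above $\aleph_{\omega_1}$, then no regular set has minimal
$\alpha$-degree, and for $\alpha$-calculability there is no minimal
degree at all.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent
\S0 \quad Introduction, pg.\pageref{s0}

\S(0A) \quad Background, aims and results, pg.\pageref{s0A}

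\S(0B) \quad Preliminaries, pg.\pageref{s0B}
\begin{enumerate}
\item[${{}}$] [The two reducibilities (\ref{red}); the ordinal $\alpha$
(\ref{alpha}); fast sets (\ref{fastdef}, \ref{fast}); $1$-generic sets
(\ref{gendef}, \ref{gen}).]
\end{enumerate}
\medskip

\noindent
\S1 \quad Regular sets, pg.\pageref{s1}
\begin{enumerate}
\item[${{}}$] [From a regular set which is not $\alpha$-recursive we
compute a family of sets indexed by $\omega$-sequences, and one of them
is $1$-generic (\ref{main}). So there is no minimal $\alpha$-degree below
$0'$ (\ref{concl1}).]
\end{enumerate}
\medskip

\noindent
\S2 \quad Representing $\cP(\mu)$, pg.\pageref{s2}
\begin{enumerate}
\item[${{}}$] [For $\mu$ singular of uncountable cofinality, a subset of
$\mu$ and a small parameter determine any set of no larger rank
(\ref{rep}). This disposes of the non-regular sets (\ref{nonreg},
\ref{concl2}).]
\end{enumerate}
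\medskip

\noindent
\S3 \quad Concluding remarks, pg.\pageref{s3}
\begin{enumerate}
\item[${{}}$] [A countable example (\ref{ctble}), and the cases left
open.]
\end{enumerate}

\section{Introduction}\label{s0}

\subsection*{\S(0A) Background, aims and results}\label{s0A}\

Spector \cite{Sp} constructed a minimal Turing degree, and Sacks
\cite{Sa61} found one below $0'$. The minimal degree problem of
$\alpha$-recursion theory asks whether this can be done at every
admissible ordinal; see \cite{Sa90} and \cite{CF}. Two positive answers
date from the early 1970s. The first is MacIntyre's \cite{Mac}.

\begin{theorem}\label{macintyre}
There is a minimal $\alpha$-degree if $\alpha$ is a countable admissible
ordinal, and also if $V=L$ and $\alpha$ is a regular cardinal.
\end{theorem}

The second is Shore's \cite{Sho}, and it lifts the theorem of Sacks.

\begin{theorem}\label{shore}
If $\alpha$ is $\Sigma_2$-admissible, there is a minimal $\alpha$-degree
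below $0'$.
\end{theorem}

Maass \cite{Maa} obtained minimal $\alpha$-degrees whenever the
$\Sigma_2$-cofinality of $\alpha$ is at least its $\Sigma_2$-projectum.
Chong \cite{Ch} studied the constraints on a minimal degree below $0'$ at
$\aleph_\omega^L$, where this condition fails. Yang \cite{Ya} obtained
minimal covers at certain limits of measurable cardinals. As far as we
know, no admissible ordinal had been shown to lack minimal degrees, even
below $0'$.

Our aim is to produce such ordinals. Two reducibilities are in use. In
$B\le_\alpha A$, which defines the $\alpha$-degrees, a computation
consults an $\alpha$-finite part of $A$. In $\alpha$-calculability,
$B\le_c A$, it may consult any bounded part of $A$. Both are defined in
\ref{red}.

\begin{theorem}\label{intro}
$[V=L]$ Let $\mu$ be a cardinal of uncountable cofinality, and let
$\alpha$ be the limit of the first $\omega$ stable ordinals above $\mu$.
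Then $\alpha$ is admissible, and the following hold.

\noindent
1) For every regular $A\subseteq\alpha$ which is not $\alpha$-recursive
there is a $1$-generic $G\le_\alpha A$. No regular set has minimal
$\alpha$-degree, and there is no minimal $\alpha$-degree below $0'$.

\noindent
2) Suppose $\mu$ is singular, e.g. $\mu=\aleph_{\omega_1}$. Then for every
$A\subseteq\alpha$ which is not $\alpha$-recursive there is a $1$-generic
$G\le_c A$, and no subset of $\alpha$ is minimal for $\le_c$.
\end{theorem}

The degrees below $0'$ are absolute, so $V=L$ can be dropped from that
part (see \ref{ctble}).

\begin{conclusion}\label{introctble}
{\rm [ZFC]} There is a countable admissible ordinal $\alpha$ with no
minimal $\alpha$-degree below $0'$.
\end{conclusion}

So the problem has a negative answer for the $\alpha$-degrees below $0'$,
for the regular $\alpha$-degrees, and for $\alpha$-calculability. One form
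of it is not settled here: for our $\alpha$ we do not know whether a
non-regular set can be minimal for $\le_\alpha$. The case
$\alpha=\aleph_\omega^L$ also stays open; see \S3.

The representation in \S2 follows Shelah's \emph{pcf without choice}
\cite[1.2, 1.3, 3.1]{Sh:835}. There one assumes control only over
countable sequences. A subset of a singular cardinal of uncountable
cofinality is coded by a function on that cofinality. On a positive set
this function is fixed by its rank modulo an $\aleph_1$-complete filter
together with a small parameter, and countably many small parameters are
gathered into a single index. In our $L_\alpha$, too,
the countable sequences are under control. The rank and the small
parameters appear in \S2, and the family built in \S1 resembles Shelah's in
being indexed by $\omega$-sequences of small parameters. The closure operation of
\cite{Sh:835} is not needed, since $<_L$ is available.

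There are other debts. The rank is that of Galvin and Hajnal \cite{GH}.
In $L$, the comparison in \ref{rep} is Silver's argument \cite{Si}, which
Friedman \cite{Fr} brought into $\alpha$-recursion theory to well order
the $\aleph_{\omega_1}$-degrees above $0'$. Refuting minimality by
computing a $1$-generic set follows Jockusch and Posner \cite{JP}. Using
an $\omega$-sequence of final outcomes as a parameter is familiar from
fragments of arithmetic, e.g. \cite{MS}. The new ingredient is the
construction in \ref{main}.

\begin{explanation}
How can a regular set $A$ compute a generic set? The requirements fall
into $\omega$ blocks. To meet one from block $n$ we search for a suitable
extension of the current string. The extension can be used only if the
later blocks have left that string alone during the search. But we cannot
simply stop the later blocks, because the search may never end.

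So we build a string $g_x$ for every $\omega$-sequence $x$ of labels. At
each level $n$ at most one label is \emph{open}, and the later blocks may
work on $g_x$ only if $x(n)$ is open. All the other labels wait. The open
label is a name for an initial segment of $A$; there are enough labels
because every $\alpha$-finite set has at most $\mu$ members.

Now look at the first search that ends. If its string has not moved, we
meet a requirement, and this happens only boundedly often. If its string
has moved, its label must be the open one, so the search has revealed an
initial segment of $A$. As $A$ is not $\alpha$-recursive, this cannot go
on for ever. Hence every level comes to rest. The final labels form an
$\omega$-sequence $x_*$, which is $\alpha$-finite, and $g_{x_*}$ is
generic.

A non-regular set yields a subset of $\mu$ outside $L_\alpha$. For
singular $\mu$ its rank exceeds the rank of every $\alpha$-finite subset
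of $\mu$. From it and countably many small parameters we recover a cofinal
$\omega$-sequence in $\alpha$, and from that, every regular set.
\end{explanation}

\subsection*{\S(0B) Preliminaries}\label{s0B}\

\begin{convention}\label{conv}
In the rest of \S0 and in \S1, \S2 we assume $V=L$ and fix a cardinal
$\mu$ with $\cf(\mu)>\aleph_0$. An ordinal $\sigma$ is \emph{stable} if
$L_\sigma\prec_{\Sigma_1}L$. The stable ordinals are unbounded in $\mu^+$.
Let $\sigma_0<\sigma_1<\cdots$ be the first $\omega$ of them above $\mu$,
and let $\alpha=\sup_n\sigma_n$.
\end{convention}

\begin{notation}
1) \emph{$\alpha$-finite} means a member of $L_\alpha$.
\emph{$\alpha$-r.e.} and \emph{$\alpha$-recursive} mean $\Sigma_1$ and
$\Delta_1$ over $L_\alpha$, with parameters. A complete $\alpha$-r.e. set
is denoted by $0'$.

\noindent
2) A \emph{string} is an $\alpha$-finite function from an ordinal into
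$2$. A string counts as an extension and as an initial segment of itself.

\noindent
3) We identify $A\subseteq\alpha$ with its characteristic function. $A$ is
\emph{regular} if $A\rest s$ is $\alpha$-finite for every $s<\alpha$.

\noindent
4) $\langle W_e:e<\alpha\rangle$ lists the $\alpha$-r.e. sets of strings.
We write $W_e=\bigcup_{s<\alpha}W_{e,s}$, where $W_{e,s}$ is
$\alpha$-finite, increases with $s$, and is an $\alpha$-recursive function
of $(e,s)$.
\end{notation}

\begin{definition}\label{red}
Let $A,B\subseteq\alpha$.

\noindent
1) $N(A)$ is the set of $\alpha$-finite partial functions from $\alpha$ to
$2$ which agree with $A$. We write $B\le_\alpha A$ if for some
$\alpha$-r.e. set $W$,
\[
N(B)=\{q:(p,q)\in W\text{ for some }p\in N(A)\}.
\]

\noindent
2) $\Sigma_1(A)$ and $\Delta_1(A)$ refer to definability with parameters
over $(L_\alpha[A],\in,A)$. We write $B\le_cA$ if $B$ is $\Delta_1(A)$.

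\noindent
3) For either reducibility $\le$, the set $A$ is \emph{minimal} if it is
not $\alpha$-recursive, and every $B\le A$ is $\alpha$-recursive or
satisfies $A\le B$.
\end{definition}

We use the following elementary facts about an admissible $\alpha$ freely;
see \cite{Sa90} for background. The relation $\le_\alpha$ is transitive
and implies $\le_c$. Every $\alpha$-r.e. relation is $\Sigma_1(A)$. If $A$
is regular then $L_\alpha[A]=L_\alpha$, and the $\Sigma_1(A)$ relations
are those of the form $(\exists s)R(y,A\rest s)$ with $R$ $\alpha$-r.e. If
$A$ and $B$ are both regular, then $B\le_\alpha A$ iff
$\{B\rest s:s<\alpha\}$ is $\Sigma_1(A)$.

\begin{observation}\label{alpha}
1) $\alpha$ is admissible, and every $\alpha$-r.e. subset of $\alpha$ is
regular.

\noindent
2) There is an $\alpha$-recursive map $t\mapsto\pi_t$, for $0<t<\alpha$,
such that $\pi_t$ is an $\alpha$-finite function from $\mu$ onto $L_t$.

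\noindent
3) Every bounded subset of $\mu$ is $\alpha$-finite. If $a$ is
$\alpha$-finite, then so is the set ${}^\omega a$ of all
$\omega$-sequences from $a$, and hence so is each such sequence.

\noindent
4) There is an $\alpha$-recursive map $(n,s)\mapsto b_n(s)$ such that
$b_n(s)\le\sigma_n$ for all $s<\alpha$, and $b_n(s)=\sigma_n$ for
$s\ge\sigma_n$.
\end{observation}

\begin{proof}
1) Let $a$ and the parameters of a $\Sigma_1$ formula $\varphi$ lie in
$L_{\sigma_n}$. For $y\in a$, if $\varphi(y)$ holds in $L_\alpha$ then it
has a witness in $L_{\sigma_n}\in L_\alpha$. This gives
$\Sigma_1$-collection and $\Sigma_1$-separation.

\noindent
2) As $\alpha<\mu^+$, there is a function from $\mu$ onto $L_t$, and by
stability there is one in $L_\alpha$. Take the $<_L$-first.

\noindent
3) We have $L_\mu=H(\mu)$. Since $\cf(\mu)>\aleph_0$, it follows that
${}^\omega\mu\subseteq L_\mu$, so ${}^\omega\mu\in L_{\mu+1}$. If
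$a\subseteq L_t$, then ${}^\omega a$ consists of those $\pi_t\circ\eta$,
$\eta\in{}^\omega\mu$, whose range is included in $a$.

\noindent
4) Let $R_n$ be the set of $t<\alpha$ for which at most $n$ ordinals
$\beta\in(\mu,t)$ satisfy $L_\beta\prec_{\Sigma_1}L_t$. These sets are
uniformly $\alpha$-recursive. For $t=\sigma_n$ the ordinals in question
are exactly $\sigma_0,\dots,\sigma_{n-1}$. For $t>\sigma_n$ they include
$\sigma_0,\dots,\sigma_n$. So $\max R_n=\sigma_n$, and we let
$b_n(s)=\sup(R_n\cap(s+1))$.
\end{proof}

\begin{definition}\label{fastdef}
A set $A\subseteq\alpha$ is \emph{fast} if some function
$h:\omega\to\alpha$ with unbounded range has a $\Sigma_1(A)$ graph.
\end{definition}

By admissibility, the empty set is not fast.

\begin{claim}\label{fast}
1) If $A$ is fast and $B$ is regular, then $B\le_cA$. If $A$ is also
regular, then $B\le_\alpha A$.

\noindent
2) If $A$ is regular and not fast, then every partial function from an
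$\alpha$-finite set into $\alpha$ with a $\Sigma_1(A)$ graph has bounded
range.

\noindent
3) If $A$ is regular and not fast, then $(L_\alpha,\in,A)$ is admissible,
and every $B\le_cA$ is regular and satisfies $B\le_\alpha A$.
\end{claim}

\begin{proof}
1) Let $h$ witness that $A$ is fast. For each $n$ choose $m_n<\omega$ and
$k_n<\mu$ such that $B\rest h(n)=\pi_{h(m_n)}(k_n)$. By \ref{alpha}(3),
$\langle(m_n,k_n):n<\omega\rangle$ is $\alpha$-finite. A string is an
initial segment of $B$ iff it is included in some $\pi_{h(m_n)}(k_n)$.
This condition is $\Sigma_1(A)$.

\noindent
2) If $w$ is a counterexample, choose $y_n\in\Dom(w)$ with
$w(y_n)>\sigma_n$. By \ref{alpha}(3), $\langle y_n:n<\omega\rangle$ is
$\alpha$-finite. So $n\mapsto w(y_n)$ shows that $A$ is fast.

\noindent
3) Given a $\Sigma_1(A)$ formula $\varphi(y)$, let $w(y)$ be the least $t$
such that $L_t$ contains a witness for it. By part (2), $w$ is bounded on
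every $\alpha$-finite set. This is $\Sigma_1$-collection, and
$\Delta_0$-separation holds by regularity. Now apply the same bound to the
formulas defining $B$ and $\alpha\setminus B$. For each $\gamma<\alpha$
there is $t$ such that every value of $B\rest\gamma$ is verified in
$(L_t,\in,A\cap t)$. So $B\rest\gamma$ is $\alpha$-finite, and
$\{B\rest\gamma:\gamma<\alpha\}$ is $\Sigma_1(A)$.
\end{proof}

\begin{definition}\label{gendef}
1) A string $g$ \emph{settles} $e$ if some initial segment of $g$ is in
$W_e$, or no extension of $g$ is in $W_e$.

\noindent
2) $G\subseteq\alpha$ is \emph{$1$-generic} if it is regular and every
$e<\alpha$ is settled by some $G\rest\gamma$.

\noindent
3) For $\ell<2$ let $G_\ell(\xi)=G(2\xi+\ell)$.
\end{definition}

Suppose a chain of strings contains, for every $e$, a member which settles
$e$. Then its union is $1$-generic. To see that the union has domain
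$\alpha$, let $W_e$ be the set of strings of length at least $\gamma$.

\begin{claim}\label{gen}
1) There is a $1$-generic set.

\noindent
2) If $G$ is $1$-generic and $\ell<2$, then $G_\ell$ is regular,
$G_\ell\le_\alpha G$, and $G_{1-\ell}\not\le_cG_\ell$. Consequently
$G_\ell$ is neither $\alpha$-recursive nor fast.
\end{claim}

\begin{proof}
1) It suffices to extend a given string $g^0$ to one which settles all
$e<\sigma_n$. Define $g^s$ by recursion on $s<\alpha$, taking unions at
limits. Suppose there is a pair $(e,w)$ such that $e<\sigma_n$,
$g^s\subseteq w\in W_{e,s}$, and no initial segment of $g^s$ is in
$W_{e,s}$. Then take the $<_L$-first such pair and let $g^{s+1}=w$.
Otherwise let $g^{s+1}=g^s$.

Each $e$ is used at most once. By \ref{fast}(2) for the empty set, there
is no such pair from some stage on. The final value of $g^s$ is as
required.

\noindent
2) The first two assertions are clear. By symmetry, suppose toward a
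contradiction that $G_1\le_cG_0$. Take an $\alpha$-r.e. $R$ such that
$G_1(\xi)=j$ iff $(\exists s)R(G_0\rest s,\xi,j)$. Let $W$ be the set of
strings $g$ for which there are a string $r$ and $\xi,j$ with
\[
R(r,\xi,j),\qquad g(2\eta)=r(\eta)\text{ for all }\eta\in\Dom(r),\qquad
g(2\xi+1)=1-j.
\]
No initial segment of $G$ is in $W$. So some $G\rest\gamma$ has no
extension in $W$. Choose $s$ with $R(G_0\rest s,\gamma,G_1(\gamma))$. Take
an initial segment of $G$ of length greater than $2s$ and $2\gamma+1$, and
change its value at $2\gamma+1$. The result extends $G\rest\gamma$ and is
in $W$, a contradiction.

Finally, if $G_\ell$ were $\alpha$-recursive we would have
$G_\ell\le_cG_{1-\ell}$. If it were fast, we would have
$G_{1-\ell}\le_cG_\ell$ by \ref{fast}(1).
\end{proof}

\section{Regular sets}\label{s1}

In this section $\mu$ may be regular or singular; the smallest case is
$\mu=\aleph_1$.

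\begin{theorem}\label{main}
If $A\subseteq\alpha$ is regular and not $\alpha$-recursive, then there is
a $1$-generic $G\le_\alpha A$.
\end{theorem}

\begin{proof}
If $A$ is fast, this follows from \ref{gen}(1) and \ref{fast}(1). So
assume that $A$ is not fast.

Fix an $\alpha$-finite object $*$ which is not an ordinal. Let
$\Lambda=2\times(\mu\cup\{*\})$ be the set of \emph{labels}, and let
$X={}^\omega\Lambda$. By \ref{alpha}(3), $X$ is $\alpha$-finite.

\mn
$\circledast_1$ \quad At each stage $s<\alpha$ we shall have:
\begin{enumerate}
\item[(a)] a string $g^s_x$ for each $x\in X$, increasing with $s$;
\item[(b)] for each $n<\omega$ a \emph{state} $\st_n(s)=(\delta,\varp,t)$,
where $\delta\le s$ and $\varp<2$, and either $t=*$, or $\delta\le t<s$
and $A\rest\delta\in L_t$.
\end{enumerate}

\mn
$\circledast_2$ \quad Suppose $\st_n(s)=(\delta,\varp,t)$. We define a set
$\Lambda_n(s)$ of labels, the \emph{open label} $o_n(s)$, and the
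\emph{$n$-requests at $s$}.
\begin{enumerate}
\item[(a)] If $t=*$, then $\Lambda_n(s)=\{(\varp,*)\}$. We let
$o_n(s)=(\varp,*)$ if $A\rest\delta\in L_s$, and leave $o_n(s)$ undefined
otherwise.
\item[(b)] If $t\ne*$, then $\Lambda_n(s)=\{\varp\}\times\mu$. We let
$o_n(s)=(\varp,k)$, where $k$ is least with $\pi_t(k)=A\rest\delta$.
\item[(c)] An $n$-request at $s$ is a triple $(x,e,w)$ with $x\in X$ such
that:
\begin{enumerate}
\item[(i)] for every $m<n$, $o_m(s)$ is defined and equals $x(m)$;
\item[(ii)] $x(n)\in\Lambda_n(s)$ and $e<b_n(s)$;
\item[(iii)] $g^\delta_x\subseteq w\in W_{e,s}$, and no initial segment of
$g^\delta_x$ is in $W_{e,s}$.
\end{enumerate}
\end{enumerate}
Note that (iii) refers to the string at stage $\delta$, not to the current
string. Note also that $o_n(s)\in\Lambda_n(s)$ whenever $o_n(s)$ is
defined.

\mn
$\circledast_3$ \quad The construction is as follows.
\begin{enumerate}
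\item[(a)] At stage $0$ all strings are empty and all states are
$(0,0,*)$.
\item[(b)] At a limit stage $s$ let $g^s_x=\bigcup_{s'<s}g^{s'}_x$. If
$\st_n$ is constant on a final segment of $s$, it keeps that value.
Otherwise $\st_n(s)=(s,0,*)$.
\item[(c)] If there is no request at $s$, nothing changes from $s$ to
$s+1$. Otherwise let $n$ be least such that there is an $n$-request at
$s$; we say that $n$ \emph{acts} at $s$. Let $(x,e,w)$ be the $<_L$-first
$n$-request, and let $\st_n(s)=(\delta,\varp,t)$.

\smallskip\noindent
\underline{Case 1}: $g^s_x=g^\delta_x$. Let $g^{s+1}_x=w$ and
$\st_n(s+1)=(s+1,1-\varp,*)$. We call $s$ a \emph{success} of $n$, for the
pair $(x,e)$.

\smallskip\noindent
\underline{Case 2}: $g^s_x\ne g^\delta_x$, $t=*$ and
$A\rest\delta\in L_s$. Let $\st_n(s+1)=(\delta,\varp,s)$.

\smallskip\noindent
\underline{Case 3}: Otherwise. Let $\st_n(s+1)=(s+1,1-\varp,*)$.

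\smallskip\noindent
In each case all other strings and states are left unchanged.
\end{enumerate}

We now verify that this works.

\mn
$(*)_1$ \quad There is an $\alpha$-recursive function $F$ such that, for
every $s<\alpha$, $F(A\rest s)$ is the record of all strings and states at
the stages $\le s$.

\smallskip\noindent
[Why? The step from $s'$ to $s'+1$ consults $A$ only through strings
$A\rest\delta$ with $\delta\le s'$. So for an arbitrary string $\nu$ we
can run the construction with $\nu$ in place of $A$, up to stage
$\Dom(\nu)$. As $X$ is $\alpha$-finite, this is a $\Sigma_1$-recursion in
$L_\alpha$. Since $A$ is regular, it applies to $\nu=A\rest s$. In
particular each $g^s_x$ is indeed a string.]

\mn
$(*)_2$ \quad For each $n$, the successes of $n$ are bounded in $\alpha$.

\smallskip\noindent
[Why? After a success at $s$ for $(x,e)$, the string $g^{s+1}_x$ is in
$W_{e,s}$. A later success for $(x,e)$, at $s'$, would need that no
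initial segment of $g^{s'}_x$ is in $W_{e,s'}$, which is false. So the map
sending $(x,e)$ to the stage of the success of $n$ for it is a partial
function on $X\times\sigma_n$. Its graph is $\Sigma_1(A)$ by $(*)_1$. Now
use \ref{fast}(2).]

\mn
The main point is:

\mn
$(*)_3$ \quad For each $n$ there is $s_n<\alpha$ such that $n$ does not
act at any stage $\ge s_n$, and $\st_n(s)$, $o_n(s)$ are defined and
constant for $s\ge s_n$.

\smallskip\noindent
We prove this by induction on $n$. It is enough to show that $n$ acts only
boundedly often. Indeed, $\st_n$ is then eventually equal to some
$(\delta,\varp,t)$. If $t\ne*$, this determines $o_n$. If $t=*$, then
$o_n(s)=(\varp,*)$ for all large $s$, because $A$ is regular.

So assume that $n$ acts unboundedly often. We shall compute $A$. By
$(*)_2$, choose $s_*\ge\sigma_n$ above all successes of $n$, with
$s_*\ge s_m$ for $m<n$. Let $u=\langle o_m(s_*):m<n\rangle$. No $m<n$ acts
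from $s_*$ on. Hence at a stage $s\ge s_*$, $n$ acts iff there is an
$n$-request.

\mn
$\bullet_1$ \quad If $s_*\le\delta\le s$ and $g^s_x\ne g^\delta_x$, then
$x(n)=o_n(s')$ for some $s'\in[\delta,s)$.

\smallskip\noindent
[Why? We take unions at limits, so $g^{s'+1}_x\ne g^{s'}_x$ for some
$s'\in[\delta,s)$. Thus $s'$ is a success of some $m$, for a pair $(x,e)$.
By the choice of $s_*$ we have $m>n$. Now use $\circledast_2$(c)(i).]

\mn
Call $\delta$ a \emph{start} if $\st_n(\delta)$ has the form
$(\delta,\varp,*)$. After a start, the first or the second action of $n$
produces a new start, so the starts are unbounded in $\alpha$. By
$\circledast_3$(b) they form a closed set. Let
$\langle\delta_\xi:\xi<\lambda\rangle$ list the starts $\ge s_*$ in
increasing order, and write
$\st_n(\delta_\xi)=(\delta_\xi,\varp_\xi,*)$. For $\varp<2$ and
$\xi<\lambda$ let
\[
X_\varp=\{x\in X:x\rest n=u\text{ and }
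x(n)\in\{\varp\}\times(\mu\cup\{*\})\},\qquad
\bar g_\xi=\langle g^{\delta_\xi}_x:x\in X_{\varp_\xi}\rangle.
\]

\mn
$\bullet_2$ \quad One partial $\alpha$-recursive function computes
$\delta_{\xi+1}$ and $A\rest\delta_\xi$ from
$(\delta_\xi,\varp_\xi,\bar g_\xi)$, for all $\xi<\lambda$. Moreover
$\varp_{\xi+1}=1-\varp_\xi$.

\smallskip\noindent
[Why? Write $\delta=\delta_\xi$ and $\varp=\varp_\xi$. Call $(x,e,w)$ a
\emph{candidate at $s$} if $x\in X_\varp$, $e<\sigma_n$, and
$\circledast_2$(c)(iii) holds. The set of candidates at $s$ is an
$\alpha$-recursive function of $s$ and $\bar g_\xi$. For
$s\in[\delta,\delta_{\xi+1})$, the $n$-requests at $s$ are exactly the
candidates with $x(n)\in\Lambda_n(s)$.

Let $t\ge\delta$ be the first stage with a candidate such that
$x(n)=(\varp,*)$. This is the first stage $\ge\delta$ at which $n$ acts,
so it exists. It is not a success. By $\bullet_1$, the label $(\varp,*)$
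was open at some stage in $[\delta,t)$. Hence $A\rest\delta\in L_t$, so
Case 2 occurs and the state becomes $(\delta,\varp,t)$.

Let $t'>t$ be the first stage with a candidate such that
$x(n)\in\{\varp\}\times\mu$. Let $(x,e,w)$ be the $<_L$-first such
candidate, say $x(n)=(\varp,k)$. Then $t'$ is the next stage at which $n$
acts, and it acts on this triple. Again this is not a success. By
$\bullet_1$, the label $(\varp,k)$ was open at some stage in
$[\delta,t')$. That stage is above $t$, so $\circledast_2$(b) gives
\[
A\rest\delta=\pi_t(k).
\]
Case 3 occurs at $t'$, so $\delta_{\xi+1}=t'+1$ and
$\varp_{\xi+1}=1-\varp$. The ordinals $t,t',k$ were found from
$(\delta,\varp,\bar g_\xi)$ without consulting $A$.]

\mn
$\bullet_3$ \quad
$\bar g_{\xi+1}=\langle g^{\delta_\xi}_x:x\in X_{1-\varp_\xi}\rangle$.
Hence $\bar g_{\xi+1}$ can be read from $F(A\rest\delta_\xi)$.

\smallskip\noindent
[Why? For $s\in[\delta_\xi,\delta_{\xi+1})$, the label $o_n(s)$, if
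defined, has first coordinate $\varp_\xi$. By $\bullet_1$, the strings
indexed by $X_{1-\varp_\xi}$ do not change between $\delta_\xi$ and
$\delta_{\xi+1}$.]

\mn
$\bullet_4$ \quad If $\xi<\lambda$ is a limit ordinal, then
$\delta_\xi=\sup_{\zeta<\xi}\delta_\zeta$, $\varp_\xi=0$, and $\bar g_\xi$
can be read from $F(\bigcup_{\zeta<\xi}A\rest\delta_\zeta)$.

\smallskip\noindent
[Why? By $\circledast_3$(b) and $(*)_1$.]

\mn
Take $u$, $\sigma_n$ and $(\delta_0,\varp_0,\bar g_0)$ as parameters. Then
$\bullet_2$, $\bullet_3$ and $\bullet_4$ define
\[
\xi\mapsto(\delta_\xi,\varp_\xi,\bar g_\xi,A\rest\delta_\xi)
\qquad(\xi<\lambda)
\]
by a $\Sigma_1$-recursion in $L_\alpha$ which does not consult $A$. The
$\delta_\xi$ are unbounded, so $\lambda=\alpha$ by admissibility. As
$\delta_{\gamma+1}>\gamma$, we can read $A(\gamma)$ from
$A\rest\delta_{\gamma+1}$. So $A$ is $\alpha$-recursive, a contradiction.
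This proves $(*)_3$.

\medskip
Let $x_*=\langle o_n(s_n):n<\omega\rangle$. Then $x_*\in X$, so $x_*$ is
$\alpha$-finite.

\mn
$(*)_4$ \quad If $\st_n(s_n)=(\delta,\varp,t)$, then $g^\delta_{x_*}$
settles every $e<\sigma_n$.

\smallskip\noindent
[Why? Suppose no initial segment of $g^\delta_{x_*}$ is in $W_e$, while
$g^\delta_{x_*}\subseteq w\in W_e$. For all large $s$ we have
$x_*(m)=o_m(s)$ for $m\le n$, and $b_n(s)=\sigma_n$, and $w\in W_{e,s}$.
So $(x_*,e,w)$ is an $n$-request at $s$, and some $m\le n$ acts at $s$.
This contradicts $(*)_3$.]

\mn
By $(*)_4$, the set $G=\bigcup_{s<\alpha}g^s_{x_*}$ is $1$-generic. A
string is an initial segment of $G$ iff it is included in some
$g^s_{x_*}$. By $(*)_1$ this condition is $\Sigma_1(A)$, with the
parameter $x_*$. Hence $G\le_\alpha A$.
\end{proof}

\begin{claim}\label{down}
If $A$ is regular and $B\le_\alpha A$, then $B$ is regular.
\end{claim}

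\begin{proof}
Let $W$ witness $B\le_\alpha A$, and let $0<\gamma<\alpha$. For
$\zeta<\mu$ let $q_\zeta$ be the restriction of $B$ to
$\gamma\cap\{\pi_\gamma(k):k<\zeta\}$. Since
$\{k<\zeta:\pi_\gamma(k)\in B\cap\gamma\}$ is a bounded subset of $\mu$,
we have $q_\zeta\in N(B)$. Choose $p_\zeta\in N(A)$ with
$(p_\zeta,q_\zeta)\in W$, and $n(\zeta)$ with
$(p_\zeta,q_\zeta)\in L_{\sigma_{n(\zeta)}}$.

As $\cf(\mu)>\aleph_0$, some $n$ equals $n(\zeta)$ for unboundedly many
$\zeta<\mu$. Consider
\[
\bigcup\{q:(p,q)\in W\cap L_{\sigma_n}\text{ for some }
p\subseteq A\rest\sigma_n\}.
\]
This function agrees with $B$, and its domain includes $\gamma$. It is
$\alpha$-finite, by the regularity of $A$ and $\Sigma_1$-separation (see
the proof of \ref{alpha}(1)).
\end{proof}

\begin{conclusion}\label{concl1}
No regular set is minimal for $\le_\alpha$, and there is no minimal
$\alpha$-degree below $0'$.
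\end{conclusion}

\begin{proof}
Let $A$ be regular and not $\alpha$-recursive, and let $G\le_\alpha A$ be
$1$-generic. By \ref{gen}(2), $G_0\le_\alpha A$ and $G_0$ is not
$\alpha$-recursive. If $A\le_\alpha G_0$, then $G_1\le_\alpha G_0$,
contradicting \ref{gen}(2). So $A$ is not minimal.

The set $0'$ is regular by \ref{alpha}(1). By \ref{down}, so is every set
below it.
\end{proof}

This completes the proof of \ref{intro}(1).

\section{Representing $\cP(\mu)$}\label{s2}

It remains to treat the non-regular sets. Each of them yields a subset of
$\mu$ which is not $\alpha$-finite. For singular $\mu$ we show that such a
subset lies above all the $\alpha$-finite ones, by means of small
parameters.

\begin{hypothesis}\label{sing}
$\mu$ is singular, and $\kappa=\cf(\mu)$. We fix an $\alpha$-finite
increasing continuous sequence $\langle\mu_i:i<\kappa\rangle$ of cardinals
above $\kappa$ with limit $\mu$. Let $D$ be the club filter on $\kappa$.
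\end{hypothesis}

Such a sequence exists by stability. Indeed, the cardinals below $\mu$ are
the cardinals of $L_\mu$, so its existence is a $\Sigma_1$ statement about
$L_\mu$ and $\kappa$.

\begin{definition}\label{repdef}
1) For $f:\kappa\to{\rm Ord}$ let
$\rk_D(f)=\sup\{\rk_D(f')+1:f'<_Df\}$. This is an ordinal, since $D$ is
$\aleph_1$-complete.

\noindent
2) For $Z\subseteq\mu$ and $i<\kappa$, let $f_Z(i)$ be the order type of
$\{y\subseteq\mu_i:y<_LZ\cap\mu_i\}$ under $<_L$. Let
$\rk(Z)=\rk_D(f_Z)$.

\noindent
3) For $i<\kappa$ and $z\subseteq\mu_i$, let $\en_{i,z}$ be the
$<_L$-first function from $\mu_i$ onto $\{y\subseteq\mu_i:y\le_Lz\}$. It
exists because $z\in L_{\mu_i^+}$.

\noindent
4) $\Par$ is the set of pairs $\gy=(S,h)$ such that $S\subseteq\kappa$ is
stationary, $h\in\prod_{i\in S}\mu_i$, and the range of $h$ is bounded in
$\mu$. For such $\gy$ and $Z\subseteq\mu$ let
\[
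Z^\gy=\bigcup_{i\in S}\en_{i,Z\cap\mu_i}(h(i)).
\]
\end{definition}

Note that $\Par\subseteq H(\mu)=L_\mu$. The map $(i,z)\mapsto\en_{i,z}$ is
$\alpha$-finite, since it is a subset of $L_\mu$ definable from $L_\mu$
and $\langle\mu_i:i<\kappa\rangle$.

\begin{claim}\label{rep}
Let $Y,Z\subseteq\mu$.

\noindent
1) If $\rk(Y)\le\rk(Z)$, then $Y=Z^\gy$ for some $\gy\in\Par$.

\noindent
2) If $Y$ is $\alpha$-finite and $Z$ is not, then $\rk(Y)<\rk(Z)$.

\noindent
3) Suppose $Z\in L_\alpha[A]\setminus L_\alpha$, and $Y_n\subseteq\mu$ is
$\alpha$-finite for each $n<\omega$. Then
$\{(n,\xi):n<\omega,\ \xi\in Y_n\}\in L_\alpha[A]$.
\end{claim}

\begin{proof}
1) We cannot have $f_Z<_Df_Y$. So the set $S_0$ of limit $i<\kappa$ with
$f_Y(i)\le f_Z(i)$ is stationary. For $i\in S_0$ choose $h(i)<\mu_i$ such
that
\[
Y\cap\mu_i=\en_{i,Z\cap\mu_i}(h(i)).
\]
By continuity, $h(i)<\mu_j$ for some $j<i$. By Fodor's lemma one $j$ works
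on a stationary $S\subseteq S_0$. Take $\gy=(S,h\rest S)$.

\noindent
2) Otherwise, part (1) gives $Z=Y^\gy$ for some $\gy\in\Par$. But $Y^\gy$
is $\alpha$-finite, since $Y$, $\gy$ and the map $\en$ are.

\noindent
3) By parts (1) and (2), choose $\gy_n\in\Par$ with $Y_n=Z^{\gy_n}$. By
\ref{alpha}(3), $\langle\gy_n:n<\omega\rangle$ is $\alpha$-finite. Take
$t<\alpha$ such that $L_t[A]$ contains this sequence, $Z$, $L_\mu$,
$\langle\mu_i:i<\kappa\rangle$ and the map $\en$. Then
$\{(n,\xi):\xi\in Z^{\gy_n}\}$ is definable over $L_t[A]$.
\end{proof}

\begin{claim}\label{nonreg}
Every non-regular $A\subseteq\alpha$ is fast.
\end{claim}

\begin{proof}
Choose $\gamma<\alpha$ such that $A\cap\gamma\notin L_\alpha$, and let
$Z=\{k<\mu:\pi_\gamma(k)\in A\cap\gamma\}$. Then $Z\in L_\alpha[A]$. Also
$Z\notin L_\alpha$, since $A\cap\gamma$ is the image of $Z$ under
$\pi_\gamma$.

By \ref{alpha}(2), for each $n$ there is an $\alpha$-finite bijection from
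$\mu$ onto $\sigma_n$. Let $Y_n\subseteq\mu$ code, through G\"odel's
pairing function, the well ordering which it induces on $\mu$. By
\ref{rep}(3), the set $\{(n,\xi):\xi\in Y_n\}$ belongs to $L_\alpha[A]$.
Now $s=\sigma_n$ iff $L_\alpha[A]$ contains an isomorphism from the
ordering coded by $Y_n$ onto $s$. So $n\mapsto\sigma_n$ has a
$\Sigma_1(A)$ graph.
\end{proof}

\begin{conclusion}\label{concl2}
If $A\subseteq\alpha$ is not $\alpha$-recursive, there is a $1$-generic
$G\le_cA$ such that $G_0\le_cA$ and $A\not\le_cG_0$. Hence no subset of
$\alpha$ is minimal for $\le_c$.
\end{conclusion}

\begin{proof}
If $A$ is regular, take a $1$-generic $G\le_\alpha A$ by \ref{main}. If
$A$ is not regular, take any $1$-generic $G$; then $G\le_cA$ by
\ref{nonreg} and \ref{fast}(1). In both cases $G_0\le_cA$. By
\ref{gen}(2), $G_0$ is regular, not fast, and not $\alpha$-recursive.

Suppose $A\le_cG_0$. By \ref{fast}(3), $A$ is regular and
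$A\le_\alpha G_0$. So we are in the first case, and
$G_1\le_\alpha G\le_\alpha A\le_\alpha G_0$. This contradicts
\ref{gen}(2).
\end{proof}

This completes the proof of \ref{intro}(2).

\section{Concluding remarks}\label{s3}

We first remove the hypothesis $V=L$ from the statement about $0'$.

\begin{claim}\label{ctble}
{\rm [ZFC]} There is a countable admissible ordinal $\beta$ with no
minimal $\beta$-degree below $0'$.
\end{claim}

\begin{proof}
Let $\beta$ be any admissible ordinal. The relation $p\in N(0')$ is a
conjunction of a $\Sigma_1$ and a $\Pi_1$ condition over $L_\beta$. So
every set $\le_\beta0'$ is $\Sigma_2$ over $L_\beta$, and we can quantify
over these sets through their indices. Between $\Sigma_2$ sets, the
relation $\le_\beta$ is first order over $L_\beta$, since it quantifies
only over indices of $\beta$-r.e. sets and over $\beta$-finite functions.
The same holds for being $\beta$-recursive.

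Hence there is one sentence $\varphi$ such that, for every admissible
$\beta$, $L_\beta\models\varphi$ iff there is no minimal $\beta$-degree
below $0'$. By \ref{concl1}, applied in $L$ with $\mu=\aleph_1^L$, some
admissible $L_\alpha$ satisfies $\varphi$. By condensation, a countable
elementary submodel of it is isomorphic to some $L_\beta$. This $\beta$ is
as required.
\end{proof}

By \ref{macintyre}, this $\beta$ does have minimal degrees. So at $\beta$
the theorem of Spector lifts and the theorem of Sacks does not.

\begin{remark}
In some accounts of $\alpha$-calculability, a computation from $A$ may
continue up to the first $\beta\ge\alpha$ for which $(L_\beta[A],\in,A)$
is admissible. Conclusion \ref{concl2} holds for that reducibility too. It
only adds sets below $A$, and it adds none below $G_0$, because
$(L_\alpha,\in,G_0)$ is admissible by \ref{fast}(3).
\end{remark}

\begin{remark}
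The $\Sigma_2$-cofinality of our $\alpha$ is $\omega$, and its
$\Sigma_2$-projectum is at least $\mu$. So $\alpha$ lies outside the
theorem of Maass, as it must. The proof of \ref{main} needs one
$\alpha$-finite set of labels which suffices at all levels. At
$\aleph_\omega^L$ the number of labels required grows without bound, and
the sequence of final labels need not be $\alpha$-finite.
\end{remark}

\begin{question}
$[V=L]$
1) For $\alpha$ as in \ref{intro}(2), is some non-regular set minimal for
$\le_\alpha$? The reduction in \ref{rep} consults $Z\cap\mu_i$ for
unboundedly many $i$, so it does not decide this.

\noindent
2) Is there a minimal $\aleph_\omega$-degree, or a minimal
$\aleph_{\omega_1}$-degree?

\noindent
3) Let $\alpha$ be admissible with a minimal $\alpha$-degree below $0'$.
Must its $\Sigma_2$-cofinality be at least its $\Sigma_2$-projectum?
\end{question}

\end{document}
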